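# The discrete quantum Drinfeld–Sokolov correspondence in all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunspan constructed a quantum Drinfeld–Sokolov correspondence for the lattice sine-Gordon system, that is, for $\widehat{\mathfrak{sl}}_2$. We construct it for every affine Kac–Moody algebra, twisted or not, and every periodic reduced colouring of the lattice. We determine all local integrals of motion, give an explicit basis, and prove that they commute. Their flows are given by a single formula in a quantum shuffle algebra. The correspondence specializes to every nonzero value of $q$.

## 1. Introduction

**Known results.** Enriquez and Feigin [EF] computed the classical local integrals of the lattice sine-Gordon system. They identified the flows with the action of an abelian Lie algebra on a homogeneous space $H_-\backslash B_-$, and noted that the problem makes sense for every affine algebra. Grunspan found the quantum integrals [G1] and quantized the correspondence [G2, Theorem 1]. In [G2, §6] he asked for an extension to all untwisted affine algebras and for a study of roots of unity.

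In higher rank there is work on a different lattice model of type $A$, in which the affine screening variable is the inverse of the product of the others [P, ABC, H]. I know of no extension of the correspondence of [EF, G2] beyond $\widehat{\mathfrak{sl}}_2$, even for $q=1$.

**What is new.** The theorem of §2 gives the correspondence in all affine types, together with a construction and classification of the local integrals. Grunspan's theorem is the case $A_1^{(1)}$ (see §8). The correspondence holds at all nonzero $q$, but the classification is claimed only for generic $q$. The type $A$ model just mentioned is not treated.

**Borrowed ideas.**

- The vector $\psi$ below is a normalized form of Berenstein's group-like element [B].
- The half-line embedding of §4 is a variant of the Feigin homomorphism composed with the quantum twist [B, O]. I prove directly what I need about it.
- The shuffle algebra is as in [R], and the conditions on words are modelled on cuspidality [TW].
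- Taking logarithms of transfer matrices is standard, and the orthogonality argument for commutativity is in the style of [Z].
- Recognizing classical flows by their commutators with screenings follows [FF].

## 2. The theorem

### Roots

Let $\mathfrak g$ be an affine Kac–Moody algebra with simple roots $\alpha_0,\dots,\alpha_r$, root lattice $Q\supset Q_+$, null root $\delta$, Weyl group $W$ and positive part $\mathfrak n$. Write $\gamma\ge\gamma'$ if $\gamma-\gamma'\in Q_+$. Normalize the form so that the numbers $(\alpha_i,\alpha_i)/2$ are coprime positive integers. Put
$$K=\mathbb Q(q),\quad R=\mathbb Q[q^{\pm1}],\quad q_i=q^{(\alpha_i,\alpha_i)/2},\quad [m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}}.$$

Fix a sequence $(i_k)_{k\in\mathbb Z}$ of period $p$ whose finite segments are all reduced words. One may repeat a reduced word of any nontrivial translation, or of any Coxeter element [S]. Every index occurs, because proper parabolic subgroups of $W$ are finite.

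Put $w_0=1$ and $w_k=w_{k-1}s_{i_k}$ for $k\in\mathbb Z$. Choose a positive multiple $P$ of $p$ such that $w_P$ is a translation. Define $\theta:Q\to\mathbb Z$ by $w_P\gamma=\gamma+\theta(\gamma)\delta$, and put $\theta_k=\theta\circ w_k$. Then $\theta_k(\delta)=0$ and
$$s_{i_{k-P+1}}\cdots s_{i_k}\gamma=\gamma+\theta_k(\gamma)\delta. \tag{1}$$
In particular $\theta_{k+p}=\theta_k$.

The roots $\beta_k=w_{k-1}\alpha_{i_k}$, $k\ge1$, are the positive roots made negative by some $w_P^{-m}$ with $m\ge1$. They are therefore exactly the positive roots with $\theta>0$. Likewise the roots $w_k^{-1}w_{l-1}\alpha_{i_l}$, $l>k$, are the positive roots with $\theta_k>0$. Let $\Gamma_k$ be the monoid they generate. We have
$$\theta_{k-1}(\alpha_{i_k})>0>\theta_k(\alpha_{i_k}). \tag{2}$$
Split $\mathfrak n=\mathfrak n_{>0}\oplus\mathfrak n_0\oplus\mathfrak n_{<0}$ according to the sign of $\theta$.

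The images $\bar\beta$ of the real roots modulo $\delta$ form a finite, possibly non-reduced, root system $\Phi$. Choose a base $\eta_1,\dots,\eta_r$ with $\theta(\eta_j)\ge0$. If $\bar\beta=\eta_j$, then $\{m:\beta+m\delta\text{ is a root}\}=c_j\mathbb Z$ for an integer $c_j\ge1$, which is $1$ in untwisted types. Put
$$\Theta_n=\{j:\ \theta(\eta_j)>0,\ c_j\mid n\}.$$

### The lattice

The phase space is the $K$-algebra $A$ with generators $x_k^{\pm1}$, $k\in\mathbb Z$, and relations
$$x_kx_l=q^{(\alpha_{i_k},\alpha_{i_l})}x_lx_k\qquad(k<l).$$
Let $A_R$ be its evident $R$-form. Set $\deg x_k=-\alpha_{i_k}$ and $Tx_k=x_{k+p}$. The screening charges are $S_i=\sum_{i_k=i}x_k$.

A *local functional* of degree $n\delta$ is a formal sum $I=\sum_{m\in\mathbb Z}T^mX$, where $X\in A$ has degree $n\delta$ and no constant term. A monomial of degree $n\delta$ commutes with every $x_k$ outside the interval spanned by its support. Hence $\operatorname{ad}I$ is a derivation of $A$, and $[I,S_i]$ and $[I,I']$ are well-defined formal sums.

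The space $\mathcal I_n$ of *integrals of motion* consists of the local functionals of degree $n\delta$ that commute with every $S_i$.

### The quantum homogeneous space

Let $F$ be the graded dual of the free algebra $K\langle e_0,\dots,e_r\rangle$, where $\deg e_i=\alpha_i$. We view its elements as functions on words. Its quantum shuffle product is
$$(\phi\phi')(w)=\sum q^{-\langle w',w''\rangle}\phi(w')\phi'(w'').$$
The sum is over all splittings of $w$ into complementary subwords. The exponent $\langle w',w''\rangle$ is the sum of $(\alpha_i,\alpha_j)$ over pairs in which a letter $e_i$ of $w'$ precedes a letter $e_j$ of $w''$.

The functions vanishing on the quantum Serre ideal form a subalgebra $\mathcal O_N$, the quantum coordinate ring of the pro-unipotent group $N$ of $\mathfrak n$. Write $\theta(z)=\theta(\deg z)$ for a word $z$. Define three subspaces of $\mathcal O_N$:

- $\mathcal O^+$ consists of the functions vanishing on words with a nonempty suffix $z$ such that $\theta(z)\le0$.
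- $\mathcal O^-$ consists of the functions vanishing on words with a nonempty prefix $y$ such that $\theta(y)\ge0$.
- $\mathcal P_n$, for $n\ge1$, consists of the functions of degree $n\delta$ vanishing on words with a nonempty *proper* suffix $z$ such that $\theta(z)\le0$.

Give $F\otimes F$ the product
$$(a\otimes b)(a'\otimes b')=q^{-(\deg b,\deg a')}aa'\otimes bb'.$$
Put $\mathcal O=\mathcal O^-\otimes\mathcal O^+$. For $\phi\in\mathcal P_n$ define
$$(\Delta\phi)(y,z)=\phi(yz),\qquad H_\phi=[\Delta\phi,\ \cdot\ ].$$
By definition, $\bar\Delta\phi=\Delta\phi-\phi\otimes1-1\otimes\phi$ lies in $\mathcal O$.

**Theorem.**

**(a)** $\mathcal O$ is a subalgebra of $F\otimes F$. There is an injective algebra homomorphism $\mathrm{DS}:\mathcal O\to A$ inducing an isomorphism of skew fields of fractions.

**(b)** $\mathcal I_n=0$ for $n\le0$. For $n\ge1$ there is a linear isomorphism $\mathcal P_n\to\mathcal I_n$, $\phi\mapsto I_\phi$. The derivation $H_\phi$ preserves $\mathcal O$, and
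$$\mathrm{DS}\circ H_\phi=\operatorname{ad}(I_\phi)\circ\mathrm{DS}.$$
The terms of $I_\phi$ involving both a site $k\le0$ and a site $k\ge1$ add up to $\mathrm{DS}(\bar\Delta\phi)$.

**(c)** For $n\ge1$, $\dim\mathcal I_n=|\Theta_n|$. Formula (9) gives a basis $I_{j,n}$, $j\in\Theta_n$, with coefficients in $R$. Each of its monomials occupies at most $nP+1$ consecutive sites. All integrals of motion commute.

**(d)** $\mathcal O$ has a free $R$-form $\mathcal O_R$ such that, for every $\zeta\in\mathbb C^\times$, the specialization $\mathrm{DS}:\mathcal O_\zeta\to A_\zeta$ at $q=\zeta$ is injective and birational. The derivations in (b), suitably normalized, specialize to commuting families intertwined by this map, with $|\Theta_n|$ independent members in degree $n\delta$.

**(e)** $\mathcal O_1=\mathbb C[N_0\backslash N]$. Regard $N_0\backslash N$ as the big cell of $\mathbb TN_0\backslash G/N_-$, where $G$ is the loop group, $\mathbb T$ its constant maximal torus and $N_-$ the opposite unipotent group. At $q=1$, the derivation $(q-q^{-1})^{-1}\operatorname{ad}I_{j,n}$ becomes left translation by an element of $\mathfrak g_{-n\delta}$.

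For the word of a regular translation, $\mathfrak n_0$ is the positive half of the homogeneous Heisenberg algebra, and $\dim\mathcal I_n=\dim\mathfrak g_{n\delta}$.

### Quoted results

Besides standard facts on roots and integrable modules, the proof uses the following.

**(F1)** [Kac, Chapters 7–8 and Theorem 9.11]. The algebra $\mathfrak n$ is presented by the Serre relations. For $n\ge1$, the loop realization gives $\mathfrak g_{n\delta}=\bigoplus_{c_j\mid n}\mathfrak h_{j,n}$. Here $\mathfrak h_{j,n}$ is a line, equal to $[\mathfrak g_\beta,\mathfrak g_{n\delta-\beta}]$ whenever $\beta$ and $n\delta-\beta$ are real roots with $\bar\beta\in\mathbb Q\eta_j$.

**(F2)** [L, 1.2.3, 14.2.3, 33.1.3], with $v=q^{-1}$. The free algebra has a symmetric form such that $y\mapsto(y,\cdot)$ is a graded anti-homomorphism onto $\mathcal O_N$, with kernel the Serre ideal. The quotient has an almost orthonormal basis. Hence $(y,y)=0$ implies $(y,\cdot)=0$.

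**(F3)** [Kas, §5]. For each $j$ there is a finite-dimensional integrable $U_q'(\mathfrak g)$-module $V_j$, the level-zero fundamental module. It has a global basis, hence an $R$-lattice stable under divided powers. Its weights lie in the convex hull of $W\mu$, and $\mu$ has multiplicity one. Here $(\mu,\eta_l)=0$ for $l\ne j$, and $\langle\mu,\eta^\vee\rangle=-1$ for the longest $\eta\in\Phi\cap\mathbb Q_{>0}\eta_j$.

## 3. Screening operators

Write $A=A_-\otimes A_+$ and $S_i=S_i^-+S_i^+$, separating the sites $k\le0$ from the sites $k\ge1$. For homogeneous $X$, with $\kappa=q^{-(\deg X,\alpha_i)}$, put
$$\partial_i^+X=\frac{XS_i^+-\kappa S_i^+X}{q_i-q_i^{-1}},\qquad \partial_i^-X=\frac{S_i^-X-\kappa XS_i^-}{q_i-q_i^{-1}}.$$
These are finite sums, and $\partial_i^\pm$ acts only on the factor $A_\pm$. We have
$$\partial_i^+(XY)=X\,\partial_i^+Y+q^{-(\deg Y,\alpha_i)}(\partial_i^+X)Y. \tag{3}$$
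On $F$ put $(\partial_i^+\phi)(w)=\phi(e_iw)$ and $(\partial_i^-\phi)(w)=\phi(we_i)$. Then (3) holds in $F$ too.

*Mirror symmetry.* The reflection $k\mapsto1-k$ gives an anti-isomorphism from $A$ to the phase space of the reversed sequence, for which $\theta$ becomes $-\theta$. Reversal of words is an anti-automorphism of $F$. Both maps exchange $\partial^+$ and $\partial^-$. So every statement about the right half-line has a counterpart on the left.

For a finitely supported integer sequence $\mathbf a$, put
$$x^{[\mathbf a]}=\prod_k q_{i_k}^{a_k(a_k-1)/2}x_k^{a_k},\qquad \gamma_k(\mathbf a)=-\sum_{l>k}a_l\alpha_{i_l},$$
with the product in increasing order of $k$. Write $\deg\mathbf a=\deg x^{[\mathbf a]}$, and let $\mathbf e_k$ be the unit sequences. Reordering factors gives
$$\partial_i^+x^{[\mathbf a]}=\sum_{k\ge1,\ i_k=i}\big[\langle\gamma_k(\mathbf a),\alpha_i^\vee\rangle-a_k\big]_i\ x^{[\mathbf a+\mathbf e_k]}. \tag{4}$$

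### A completion

Call $k$ *good* for $\mathbf a$ if $\gamma_k=\gamma_k(\mathbf a)$ lies in $Q_+$ and either $\theta_k(\gamma_k)>0$ or $\gamma_k\in\mathbb Z\delta$. Let $C$ be the monoid of sequences supported in $[1,\infty)$ for which all $k\ge0$ are good.

**Lemma 1.**

1. An element of $C$ is a sum of two elements of $C$ in only finitely many ways.
2. The only element of $C$ of degree $0$ is $0$.
3. For any $\mathbf c$, only finitely many $k\ge1$ satisfy $\mathbf c-\mathbf e_k\in C$.

*Proof.* A summand $\mathbf a$ of $\mathbf c$ satisfies $0\le\gamma_k(\mathbf a)\le\gamma_k(\mathbf c)$ for all $k$, which gives 1.

If $\deg\mathbf a=0$ and $a_s$ is the first nonzero entry, then $\gamma_s=a_s\alpha_{i_s}$. By (2), $s$ is not good. This gives 2.

For large $k$ we have $\gamma_{k-p}(\mathbf c-\mathbf e_k)=\alpha_{i_{k-p}}$, so $k-p$ is not good, again by (2). This gives 3. ∎

Thus the homogeneous formal sums supported on $C$ span an algebra $\hat A$, on which the constant term $\epsilon$ is multiplicative. The operators $\partial_i^+$ send $\hat A$ to well-defined formal sums, and (3) holds, since each coefficient involves finitely many terms.

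Let $\hat B$ consist of the elements of $\hat A$ all of whose iterated derivatives lie in $\hat A$. By (3) it is a subalgebra. Define the *symbol* $\sigma_+:\hat B\to F$ by
$$\sigma_+(X)(e_{j_1}\cdots e_{j_m})=\epsilon(\partial^+_{j_m}\cdots\partial^+_{j_1}X).$$
It commutes with the $\partial_i^+$. It is an algebra homomorphism, by (3) and induction on the length of the word.

### Wave vectors

Let $v_L$ be a vector of weight $\mu_L$ in an integrable module. Put $\mu_{k-1}=s_{i_k}\mu_k$ and $m_k=\langle\mu_k,\alpha_{i_k}^\vee\rangle$. For $\mathbf a$ supported in $[1,L]$, define
$$u_L(\mathbf a)=v_L,\qquad u_{k-1}(\mathbf a)=f_{i_k}^{(m_k+a_k)}u_k(\mathbf a), \tag{5}$$
where negative divided powers are zero. Then $u_k(\mathbf a)$ has weight $\mu_k+\gamma_k(\mathbf a)$. Form the finite sum
$$\psi_L=\sum_{\mathbf a}x^{[\mathbf a]}\otimes u_0(\mathbf a).$$

**Lemma 2.** If $e_iv_L=0$, then $\partial_i^+\psi_L=e_i\psi_L$.

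*Proof.* For $u$ of weight $\nu$,
$$e_if_i^{(b)}u=f_i^{(b)}e_iu+[\langle\nu,\alpha_i^\vee\rangle-b+1]_if_i^{(b-1)}u.$$
Moving $e_i$ to the right therefore gives
$$e_iu_0(\mathbf c)=\sum_{1\le k\le L,\ i_k=i}[\langle\gamma_k(\mathbf c),\alpha_i^\vee\rangle-c_k+1]_i\,u_0(\mathbf c-\mathbf e_k).$$
By (4), this is the coefficient of $x^{[\mathbf c]}$ in $\partial_i^+\psi_L$. ∎

Let $U^+$ be the subalgebra of $U_q(\mathfrak g)$ generated by the $e_i$.

**Lemma 3.** In an integrable $U_q(\mathfrak g)$-module, let $u_l,\dots,u_k$ be weight vectors with $u_{t-1}=f_{i_t}^{(b_t)}u_t$. Every weight of $U^+u_l$ lies in $w_l^{-1}w_k\nu+\Gamma_l$ for some weight $\nu$ of $U^+u_k$.

*Proof.* Put $i=i_t$. We have $U^+u_{t-1}\subset\sum_bf_i^bU^+u_t$. Let $y\in U^+u_t$ be a nonzero weight vector, and let $\nu$ be the weight of the last nonzero vector $e_i^sy$. The $U_{q_i}(\mathfrak{sl}_2)$-module generated by $y$ has top weight $\nu$, so its weights lie in $s_i\nu+\mathbb N\alpha_i$. Iterate this from $t=k$ down to $t=l+1$. ∎

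## 4. The map DS

Let $B_\pm\subset A_\pm$ consist of the elements killed by all sufficiently long products of the $\partial_i^\pm$. These are graded subalgebras, by (3) and its mirror image. Since the operators lower degree, $B_\pm$ is the union of the finite-dimensional stable subspaces of $A_\pm$.

**Proposition 4.**

1. The common kernel of the $\partial_i^+$ in $A_+$ is $K$.
2. The ordered monomials in certain elements $E_k\in A_R$, $k\ge1$, of degree $\beta_k$ form a basis of $B_+$. These have the form
$$E_k=M_kx_k^{-1}+E_k', \tag{6}$$
where $M_k$ and $E_k'$ involve only $x_1,\dots,x_{k-1}$, and $M_k$ is a Laurent monomial times a power of $q$.
3. $B_+=\hat B\cap A_+$, and $\sigma_+:B_+\to\mathcal O^+$ is bijective.

*Proof.* **Upper bound.** Let $B_L$ be the part of $B_+$ involving only $x_1,\dots,x_L$. We show that $\dim(B_L)_\gamma$ is at most the number of ways to write $\gamma$ as an $\mathbb N$-combination of $\beta_1,\dots,\beta_L$. We prove this and assertion 1 by induction on $L$, the case $L=0$ being trivial.

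Put $i=i_1$, and let $B'$ and $\partial_j'$ be the corresponding objects for the sites $2,\dots,L$. For homogeneous $b$ in these variables, (4) reads
$$\partial_j^+(x_1^{[a]}b)=x_1^{[a]}\partial_j'b+\delta_{ij}[\langle\deg b,\alpha_i^\vee\rangle-a]_i\,x_1^{[a+1]}b. \tag{7}$$
Let $X=\sum_ax_1^{[a]}b_a\in B_L$ be homogeneous and nonzero. By (7), the coefficients of $X$ and of its iterated derivatives span a finite-dimensional space stable under the $\partial_j'$. So every $b_a$ lies in $B'$.

Suppose $\partial_i^+X=0$, and let $a$ be the largest exponent that occurs. Then (7) forces $a=\langle\deg b_a,\alpha_i^\vee\rangle$. Hence $\deg X=s_i\deg b_a$ and $a=-\langle\deg X,\alpha_i^\vee\rangle$. Taking this coefficient embeds $(B_L)_\gamma\cap\ker\partial_i^+$ in $B'_{s_i\gamma}$. Filtering by the order of nilpotence of $\partial_i^+$ gives
$$\dim(B_L)_\gamma\le\sum_{c\ge0}\dim B'_{s_i(\gamma-c\alpha_i)},$$
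which proves the bound.

Now suppose that all the $\partial_j^+$ kill $X$. Its lowest coefficient is killed by all the $\partial'_j$, so it is a scalar, and $\deg X\in\mathbb Z\alpha_i$. Its highest coefficient shows that $\deg X\in\sum_{k\ge2}\mathbb N\beta_k$. These positive roots are not multiples of $\alpha_i$, so $\deg X=0$. By the bound, $X$ is a scalar.

**Generators.** Apply (5) with $L=k$ to the highest weight vector of the irreducible module $V(\Lambda)$, where $\Lambda$ is the fundamental weight $\Lambda_{i_k}$. If $u_0(\mathbf a)\ne0$, Lemma 3 gives $\gamma_l(\mathbf a)\in\Gamma_l$ for all $l\ge0$, so $\mathbf a\in C$. By Lemma 2, for every weight functional $\xi$ we have $\xi(\psi_k)\in\hat B\cap A_+$ and
$$\sigma_+(\xi(\psi_k))(w)=\xi(wv_0),\qquad v_0=u_0(0). \tag{8}$$
Also $\hat B\cap A_+\subset B_+$, because all degrees in $\hat A$ lie in $Q_+$.

Let $\xi$ be dual to the standard extremal vector of weight $w_{k-1}\Lambda=\mu_0+\beta_k$, and put $E_k=\xi(\psi_k)\in A_R$. Since $m_k=1$, only $a_k=0$ and $a_k=-1$ occur. The terms with $a_k=-1$ correspond to the degree-zero terms of the wave vector of length $k-1$ for the same $\Lambda$. By Lemma 1(2) there is exactly one such term, and $\xi$ takes the value $1$ on its vector. This proves (6).

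Order monomials by the last exponent at which they differ, the more negative exponent leading. By (6), the ordered monomials in the $E_k$ have distinct leading monomials, with unit coefficients. They are independent, so they form a basis by the upper bound. It follows that $B_+\subset\hat B$.

**The symbol.** The kernel of $\sigma_+$ on $B_+$ is stable under the $\partial_i^+$. If nonzero, it would contain a nonzero element killed by all of them, hence a nonzero scalar. So $\sigma_+$ is injective on $B_+$.

By (8), its image lies in $\mathcal O_N$. If $X$ is homogeneous and $\sigma_+(X)(yz)\ne0$, then some nonzero iterated derivative of $X$ has degree $\deg z$. Thus $\deg z\in\Gamma_0$, and the image lies in $\mathcal O^+$.

Finally, $\mathcal O^+_\gamma$ is defined by linear equations over $R$, and the dimension of the solution space can only increase at $q=1$. By (F1), the solutions at $q=1$ are functionals on $U(\mathfrak n)/U(\mathfrak n)\mathfrak n_{\le0}$. Hence
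$$\dim\mathcal O^+_\gamma\le\dim U(\mathfrak n_{>0})_\gamma=\dim(B_+)_\gamma.\qquad∎$$

**Proof of (a).** Mirror symmetry gives $\sigma_-:B_-\to\mathcal O^-$ and generators $E_k$ for $k\le0$. For homogeneous $a\in A_-$ and $b\in A_+$ we have $ba=q^{-(\deg a,\deg b)}ab$. So
$$\sigma=\sigma_-\otimes\sigma_+:\ B_-B_+\to\mathcal O$$
is an algebra isomorphism. Define $\mathrm{DS}=\sigma^{-1}$.

Every subalgebra of a quantum torus is an Ore domain. Indeed, two elements violating the Ore condition would generate a free algebra, contradicting polynomial growth. By (6) and induction, every $x_k$ lies in the skew field generated by the $E_k$. ∎

## 5. Construction of integrals

Fix $j$ with $\theta(\eta_j)>0$, and put $V=V_j$. By (F3), $\mu_0=\mu$ is the unique weight of $V$ that minimizes $\theta$. Indeed, the minimizing face of the convex hull is spanned by the orbit of $\mu$ under the reflections $s_{\eta_l}$ with $\theta(\eta_l)=0$, and these fix $\mu$.

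Thus $\mu_k=w_k^{-1}\mu_0$ is the unique weight minimizing $\theta_k$. It has multiplicity one, and $\mu_{k+p}=\mu_k$. By (2), $e_{i_k}$ kills this weight space, so $m_k=\langle\mu_k,\alpha_{i_k}^\vee\rangle\ge0$. Choose lattice generators $v_k$ of these weight spaces with $v_{k-1}=f_{i_k}^{(m_k)}v_k$. This is possible because $e_{i_k}^{(m_k)}$ inverts that map.

For any finitely supported $\mathbf a$, define $u_k(\mathbf a)$ by (5), starting from $v_L$ with $L$ large. If $\deg\mathbf a\in\mathbb Z\delta$, then $u_k(\mathbf a)=c(\mathbf a)v_k$ for $k\ll0$. The coefficient $c(\mathbf a)\in R$ is invariant under $T$. Define
$$Z=\sum_{\deg\mathbf a\in\mathbb Z\delta}c(\mathbf a)\,x^{[\mathbf a]},\qquad \log Z=\sum_{n\ge1}I_{j,n},\qquad\deg I_{j,n}=n\delta. \tag{9}$$
We now show that this makes sense and yields integrals of motion. Call $k$ *active* for $\mathbf a$ if $\gamma_k(\mathbf a)\notin\mathbb Z\delta$.

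**Lemma 5.** If $u_l(\mathbf a)\ne0$, then every $k\ge l$ is good. If $c(\mathbf a)\ne0$ and $\deg\mathbf a=n\delta$, then at most $nP$ indices are active.

*Proof.* Since $\mu_k$ is the unique minimizer, $\theta_k(\gamma_k)>0$ unless $\gamma_k\in\mathbb Z\delta$.

Apply Lemma 3 in the affinization of $V$, lifting the $\mu_k$ so that $\mu_{k-1}=s_{i_k}\mu_k$. If $k-P\ge l$, then (1) gives
$$\gamma_{k-P}\ge\gamma'+\theta_k(\gamma')\delta$$
for some $\gamma'\ge\gamma_k$ such that $\mu_k+\gamma'$ is a weight. Either $\theta_k(\gamma')\ge1$ or $\gamma'\in\mathbb Z\delta$. In both cases $\gamma_{k-P}\ge\gamma_k$. Since $\gamma_k=0$ for large $k$, all $\gamma_k$ with $k\ge l$ lie in $Q_+$.

Put $h_k=\max\{m:\gamma_k\ge m\delta\}$. If $k$ is active, both cases give $h_{k-P}\ge h_k+1$. As $k$ decreases along a residue class modulo $P$, the number $h_k$ rises monotonically from $0$ to $n$. So each class contains at most $n$ active indices. ∎

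**Locality.** Consider the sequences of degree in $\mathbb N\delta$ for which every $k\in\mathbb Z$ is good. For these, $k$ is active exactly when $\theta_k(\gamma_k)>0$. So the active set of a sum is the union of the active sets. If $s$ and $t$ are the first and last active indices, the support spans the interval $[s,t+1]$.

By Lemma 1 and translation, formal sums over these sequences form an algebra, and $\log Z$ is defined in it. The following projections are algebra homomorphisms:

- $X\mapsto X_{\le k}$ and $X\mapsto X_{>k}$, which keep the monomials supported on one side of $k$;
- $\pi_k$, which keeps the monomials for which $k$ is inactive.

If $k$ is inactive, then $u_k(\mathbf a)$ is a multiple of $v_k$, so $c(\mathbf a)=c(\mathbf a_{\le k})c(\mathbf a_{>k})$. Thus $\pi_kZ=Z_{\le k}Z_{>k}$. The two factors commute, whence
$$\pi_k\log Z=\log Z_{\le k}+\log Z_{>k}.$$
It follows that the active indices of any monomial of $\log Z$ are consecutive. In degree $n\delta$ there are at most $nP$ of them, by Lemma 5. Only finitely many monomials of a given degree have a given support, since the $f_i$ are nilpotent on $V$. So $I_{j,n}$ is a local functional with the range stated in (c).

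For any local functional write $I=I_-+I_0+I_+$, where $I_-=I_{\le0}$ and $I_+=I_{>0}$. The remainder $I_0$ is a finite sum.

**Lemma 6.** A local functional $I$ with $I_+\in\hat B$ is an integral of motion.

*Proof.* Suppose $[I,S_i]\ne0$. By periodicity it contains monomials supported arbitrarily far to the right. Far enough to the right, they also occur in $\partial_i^+I_+$, so their exponents lie in $C$.

Take one supported in $(p,\infty)$, and choose $k\in[1,p]$ with $i_k=i$. Then $\gamma_{k-1}=n\delta-\alpha_i$, where $\deg I=n\delta$. By (2), $k-1$ is not good, a contradiction. ∎

Let $\psi=\sum x^{[\mathbf a]}\otimes u_0(\mathbf a)$, summed over all $\mathbf a$ supported in $[1,\infty)$. By Lemma 5 it is supported on $C$, and it is the coefficientwise limit of the $\psi_L$. Let $L\to\infty$ with $i_L=i$. Then $e_iv_L=0$, so Lemmas 2 and 1(3) give $\partial_i^+\psi=e_i\psi$.

Hence the homogeneous components of every $\xi(\psi)$ lie in $\hat B$. Let $\xi_0$ be the weight functional dual to $v_0$. Then $\xi_0(\psi)=Z_{>0}$, and its symbol is $\ell(w)=\xi_0(wv_0)$. Taking logarithms,
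$$(I_{j,n})_+\in\hat B,\qquad \phi_{j,n}:=\sigma_+\big((I_{j,n})_+\big)=(\log\ell)_{n\delta}. \tag{10}$$
By Lemma 6, $I_{j,n}\in\mathcal I_n$.

**Lemma 7.** The functions $\phi_{j,n}$, $j\in\Theta_n$, are linearly independent, and $\dim\mathcal P_n\le|\Theta_n|$.

*Proof.* **Independence.** These functions take values in $R$ on words, so we may set $q=1$. There, products of functions of positive degree vanish on $\mathfrak n\subset U(\mathfrak n)$. So $\phi_{j,n}$ restricts on $\mathfrak g_{n\delta}$ to the eigenvalue $\chi_j$ of the action on $v=v_0$. Below, $e_\beta$ denotes a real root vector.

For $l\ne j$, root vectors with $\bar\beta=\pm\eta_l$ kill $v$, because $\mu\pm\eta_l$ is longer than $\mu$. So $\chi_j(\mathfrak h_{l,n})=0$. It remains to show that $\mathfrak h_{j,n}v\ne0$.

Suppose first that there is a real root $\beta$ with $\bar\beta\in\mathbb Q_{>0}\eta_j$ and $\langle\mu,\beta^\vee\rangle=-1$, such that $n\delta-\beta$ is a root. Then $e_{n\delta-\beta}v=0$, while $e_{n\delta-\beta}e_\beta v\ne0$ by $\mathfrak{sl}_2$-theory. So $\mathfrak h_{j,n}v\ne0$.

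The only other case is type $A_{2r}^{(2)}$, with $2\eta_j\in\Phi$ and $n$ odd. Take $\bar\beta=\eta_j$ and $\beta'=\beta+n\delta$. Then $\langle\mu,\beta^\vee\rangle=-2$, and $\beta+\beta'$ is a root with $\langle\mu,(\beta+\beta')^\vee\rangle=-1$. Hence $[e_\beta,e_{\beta'}]v\ne0$.

Suppose that $\mathfrak h_{j,n}v=0$. Then $e_{-\beta}$ kills $e_{\beta'}v$, which has $\beta^\vee$-weight zero. So $e_\beta e_{\beta'}v=0$. A lift of $s_\beta$ preserves $\mathfrak h_{j,n}$, so this line also kills $v'=e_\beta^2v$. Since $e_{\beta'}v'=0$, we get $e_{\beta'}e_{-\beta}v'=0$, that is, $e_{\beta'}e_\beta v=0$. This contradicts $[e_\beta,e_{\beta'}]v\ne0$.

**The bound.** Specialize the equations defining $\mathcal P_n$ at $q=1$. Take a PBW basis ordered as $U(\mathfrak n_{>0})U(\mathfrak n_0)U(\mathfrak n_{<0})$. The last factor of a basis monomial of degree $n\delta$ has $\theta\le0$. So a solution vanishes on all basis monomials with at least two factors, and is determined by its restriction to $\mathfrak g_{n\delta}$.

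A solution also vanishes on $[\mathfrak n_0,\mathfrak n_0]$. This space contains $\mathfrak h_{l,n}$ when $\theta(\eta_l)=0$: in (F1), take for $\beta$ the smallest positive root over $\eta_l$. Only $|\Theta_n|$ lines remain. ∎

## 6. Classification and the correspondence

**Proposition 8.** $\mathcal I_n=0$ for $n\le0$. For $n\ge1$ there is an injective linear map $\mathcal I_n\to\mathcal P_n$, $I\mapsto\phi$, such that $\partial_i^\pm I_\pm\in B_\pm$ and
$$\partial_i^\pm\phi=\sigma_\pm(\partial_i^\pm I_\pm),\qquad I_0=\mathrm{DS}(\bar\Delta\phi). \tag{11}$$

*Proof.* Let $I\in\mathcal I_n$ with $n\in\mathbb Z$. The equation $[I,S_i]=0$ says that
$$J_i:=\partial_i^+I_0+\partial_i^+I_+=\partial_i^-I_0+\partial_i^-I_-.$$
The sums $\partial_i^+I_+$ and $\partial_i^-I_-$ have nonzero degree, so they have no monomial in common. Their difference is finite, so both are finite and $J_i\in A$. Moreover,
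$$\partial_j^-J_i=\partial_j^-\partial_i^+I_0=\partial_i^+J_j\qquad\text{for all }i,j. \tag{12}$$

For any linear functional $\lambda$ on $A_+$, (12) gives
$$\partial_j^-(1\otimes\lambda)J_i=(1\otimes\lambda\partial_i^+)J_j.$$
So the left tensor components of all the $J_i$ span a finite-dimensional stable subspace, which lies in $B_-$. The same holds on the right. Thus $J_i\in B_-B_+$.

Define a function $\phi$ of degree $n\delta$ on nonempty words by
$$\phi(ye_iz)=\sigma(J_i)(y,z). \tag{13}$$
By (12), the value does not change when the marked letter moves one place. So $\phi$ is well defined.

Marking the first letter shows that $\phi$ satisfies the suffix condition. Marking the first or last letter shows that $\phi$ vanishes on $ysz$ whenever $s$ is a Serre relator and $y,z$ are words, not both empty. No Serre relator has degree in $\mathbb Z\delta$. Hence $\phi\in\mathcal P_n$ for $n\ge1$, and $\phi=0$ for $n\le0$.

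Taking the constant term in one tensor factor of $J_i$ gives the first formula in (11). For the second, note that both sides have no constant term in either factor. By (12) and (13) they have the same image under every $\partial_j^-\partial_i^+$. Proposition 4(1), applied in each factor, shows that they are equal.

Finally, suppose $\phi=0$. Then $I_0=0$ and all $\partial_i^+I_+=0$. By periodicity, $I=\sum T^mX$, where $X$ involves only $x_1,\dots,x_p$ and has no constant term. The summands of $\partial_i^+I_+=\sum_{m\ge0}T^m\partial_i^+X$ have no monomials in common, so all $\partial_i^+X=0$. Proposition 4(1) gives $X=0$. ∎

**Proof of (b) and (c).** Lemma 7 and Proposition 8 give
$$|\Theta_n|\le\dim\mathcal I_n\le\dim\mathcal P_n\le|\Theta_n|.$$
So $I\mapsto\phi$ is bijective, and the $I_{j,n}$ form a basis. By (10) and (11), every integral satisfies $I_+\in\hat B$ and $\sigma_+(I_+)=\phi$. The same result for the reversed sequence shows that $I_-$ lies in the mirror completion, with $\sigma_-(I_-)=\phi$.

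For $b\in B_+$, the commutator $[I_+,b]$ is a finite sum. So it lies in $\hat B\cap A_+=B_+$, and its symbol is $[\phi,\sigma_+b]$. The same holds on the left. For $a\in B_-$ and $b\in B_+$ we have
$$[I,ab]=[I_-,a]\,b+[I_0,ab]+a\,[I_+,b].$$
This lies in $B_-B_+$, and by (11) its symbol is
$$[\phi\otimes1+\bar\Delta\phi+1\otimes\phi,\ \sigma(ab)]=H_\phi(\sigma(ab)).$$
This proves (b).

For commutativity, let $I\in\mathcal I_n$ and $I'\in\mathcal I_m$ correspond to $\phi$ and $\phi'$. By §5, the local functional $[I,I']$ has positive part $[I_+,I'_+]\in\hat B$. By Lemma 6 it is an integral, and it corresponds to $\chi=[\phi,\phi']\in\mathcal P_{n+m}$.

Using (F2), write $\phi=(y,\cdot)$ and $\phi'=(y',\cdot)$ with $y,y'$ homogeneous. Then $\chi=(t,\cdot)$, where $t=y'y-yy'$. Every word occurring in $t$ has a proper suffix of degree $n\delta$ or $m\delta$. Hence $(t,t)=\chi(t)=0$. By (F2), $\chi=0$, and so $[I,I']=0$. ∎

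## 7. Specialization

**Proof of (d).** Let $\mathcal O_R$ be the $R$-span of the ordered monomials in the $\sigma(E_k)$, $k\in\mathbb Z$. Their images under $\mathrm{DS}$ lie in $A_R$ and have distinct leading monomials with unit coefficients. Therefore
$$\mathrm{DS}(\mathcal O_R)=B_-B_+\cap A_R.$$
In particular $\mathcal O_R$ is an algebra, and $\mathrm{DS}$ stays injective at every $q=\zeta$. Formula (6) survives specialization, so birationality follows as in (a).

The map $I\mapsto\operatorname{ad}I$ is injective on $\mathcal I_n$, because $\operatorname{ad}I=0$ forces all $J_i=0$. Let $\mathcal D_n$ be the $R$-module of those $\operatorname{ad}I$, $I\in\mathcal I_n$, that preserve $A_R$. By (b), they preserve $\mathrm{DS}(\mathcal O_R)$.

The map $D\mapsto(Dx_1,\dots,Dx_p)$ identifies $\mathcal D_n$ with the intersection of $A_R^p$ and a $K$-subspace of dimension $|\Theta_n|$. Since $R$ is a principal ideal domain, this intersection is a free direct summand of that rank. A basis of $\mathcal D_n$ therefore stays independent at every $\zeta$. Commutativity and the intertwining identity hold over $R$, so they specialize. ∎

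**Proof of (e).** At $q=1$ we have $\sigma_+(E_k)\in\mathbb C[N/N_{\le0}]$. By (8), this function is nonzero on $e_{\beta_k}$, because $\langle w_k\Lambda,\beta_k^\vee\rangle=-1$. These homogeneous functions thus have differentials forming a basis at the base point, so they freely generate the ring. The same holds on the left.

The map
$$N_0\backslash N\to(N_{\ge0}\backslash N)\times(N/N_{\le0}),\qquad g\mapsto(g,g^{-1}),$$
is a graded map of positively graded affine spaces with invertible differential at the base point. So it is an isomorphism, and $\mathcal O_1=\mathbb C[N_0\backslash N]$. Under this identification, $\partial_i=\partial_i^--\partial_i^+$ is right translation by $e_i$.

Work in the loop algebra $[\mathfrak g,\mathfrak g]/\text{centre}$, and put $\mathfrak b=\operatorname{Lie}(\mathbb TN)$. Let $z\in\mathfrak g_{-n\delta}$ represent $\chi_j$ through the invariant form. For real $\beta$ with $\theta(\beta)=0$, both $\mathfrak g_\beta$ and $\mathfrak g_{n\delta-\beta}$ kill $v_0$. Invariance of the form then gives $[z,\mathfrak g_\beta]=0$. Hence $\mathbb TN_0$ centralizes $z$.

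Left translation by $z$ is the vector field $L_z$ on $\mathbb TN_0\backslash\mathbb TN$ given by
$$\dot g=gY_{\mathfrak b},\qquad Y=\operatorname{Ad}_g^{-1}z.$$
The bracket $[L_z,\partial_i]$ is right translation by
$$[e_i,Y]_{\mathfrak b}-[e_i,Y_{\mathfrak b}]=(e_i,Y)\,t_i,$$
where $\gamma(t_i)=(\gamma,\alpha_i)$. Right translation by $t_i$ multiplies a homogeneous function $X$ by $-(\deg X,\alpha_i)$. By (13), the current $J_i$ of $I_{j,n}$ specializes to $\phi_{j,n}(ge_ig^{-1})=(e_i,Y)$. Therefore
$$[L_z,\partial_i]X=-(\deg X,\alpha_i)\,J_iX. \tag{14}$$

Now let $D=(q-q^{-1})^{-1}\operatorname{ad}I_{j,n}$. It preserves $A_R$, because a monomial of degree $n\delta$ commutes with each $x_k$ up to an even power of $q$. We have
$$D(S_i^+)=-D(S_i^-)=\frac{q_i-q_i^{-1}}{q-q^{-1}}\,J_i.$$
The definition of $\partial_i^\pm$ then gives
$$[D,\partial_i]X=\frac{q^{-(\deg X,\alpha_i)}-1}{q-q^{-1}}\,(XJ_i+J_iX).$$
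At $q=1$ the right side is that of (14). So $D-L_z$ commutes with all the $\partial_i$.

By induction on the degree of $X$, the function $(D-L_z)X$ is killed by all the $\partial_i$, so it is constant. It has positive degree, so it is zero. ∎

## 8. Examples

**Sine-Gordon.** Take $A_1^{(1)}$ with the alternating sequence. Grunspan's $x_k,y_k,q$ are our $x_{2k-1},x_{2k},q^2$. His relations with the half screening charges [G2, §5.2] show that his generators $u_k,m_k$ lie in $B_-,B_+$ respectively. Comparing PBW bases shows that, after extension of scalars, his quantum homogeneous space is $\mathcal O$ and his map is $\mathrm{DS}$. Each $\mathcal I_n$ is a line, so (a) and (b) recover his correspondence, up to the normalization of the flows.

**The cyclic colouring of $A_r^{(1)}$.** Let $i_k=k \bmod (r+1)$. Then $\dim\mathcal I_n=1$ for all $n\ge1$, and $V$ has dimension $r+1$. With a suitable spectral parameter, (9) becomes
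$$Z=\sum_{m\ge0}\ \sum_{k_{s+1}>k_s+r}h_{k_1}\cdots h_{k_m},\qquad h_k=(x_kx_{k+1}\cdots x_{k+r})^{-1}.$$
The homogeneous components of $\log Z$ form a basis of all the local integrals.

**A regular colouring of $A_2^{(1)}$.** Let $p=4$ and $(i_1,i_2,i_3,i_4)=(0,1,2,1)$. Then $\dim\mathcal I_n=2$ for all $n\ge1$. One integral of degree $\delta$ has density
$$x_1^{-1}x_2^{-1}x_3^{-1}+x_2^{-1}x_3^{-1}x_5^{-1}+x_3^{-1}x_5^{-1}x_6^{-1}+q\,x_2^{-1}x_3^{-1}x_4\,x_5^{-1}x_6^{-1},$$
as one can check directly from (4). The other is its shift by two sites. Positive powers of the variables occur here, unlike in the sine-Gordon case.
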